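\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\def\La{\Lambda(1405)}
\def\KN{\bar{K}N}
\def\pS{\pi\Sigma}
\def\cE{\mathcal{E}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\begin{document}

\title{$\La$ and Optimal Bounds on the Three-Quark Content of a Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We return to the proposal of Pakvasa and Tuan that $\La$ is at once a $uds$ state and a $\KN$ bound state. For nonrelativistic coupled channels with forces of range $b$, we determine exactly which values of the three-quark probability $Z$ are compatible with a given $S$ matrix and a given ceiling on the quark-model mass. They fill an interval whose two ends are given by on-shell formulas. The result holds for unstable states and needs no weak-binding expansion. The lower end can be positive even when the usual compositeness criteria give $Z=0$. For a zero-range amplitude matched to the $\KN$ scattering length and the $\La$ pole, a $uds$ state at 1520 MeV is impossible if $b<0.93$ fm, while for $b=1$ fm it must make up between 29\% and 58\% of the resonance.
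\end{abstract}

\maketitle

The $\La$ entered physics as a consequence of $\KN$ threshold data \cite{DT}, before it was seen \cite{Alston} and before there were quarks. The quark model later supplied a state with the same quantum numbers, the $uds$ partner of $\Lambda(1520)$, but placed it at 1490--1550 MeV \cite{IK}. Chiral dynamics has since reproduced the resonance from meson-baryon forces alone, with a second pole nearby \cite{OM,IHW}.

Pakvasa and Tuan \cite{PT} argued that the two pictures need not compete. In their view $\La$ is the quark-model state, pulled down about 115 MeV by the $S$-wave threshold, and is a $\KN$ bound state as well. Their argument was qualitative, and they called for a quantitative treatment of the shift. Later work has mostly used Weinberg's compositeness criterion \cite{Weinberg}, reviewed in Ref.~\cite{Review}, and has favoured a molecule. It leaves three difficulties.

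\begin{description}
\item[(i)] The weights of an unstable state come out complex \cite{SHJ}. Real numbers are obtained from them by prescriptions \cite{KH,GO}, and dependence on the prescription persists in current work \cite{Brambilla}.

\item[(ii)] The weak-binding relation for unstable states, due to Kamiya and Hyodo \cite{KH}, gives a $\KN$ weight of 0.6--1.0. Its corrections are estimated, not bounded. They are of the order of the range of the force divided by the size of the state, and are small if the range is $1/m_\rho$ but not if it is 1 fm.

\item[(iii)] The $S$ matrix alone does not fix the weight $Z$ of a bare state \cite{NH,LiWu}. For a stable state it fixes the probability $X$ of finding the pair beyond the range of the force \cite{Bruns}, but this gives only $0\le Z\le 1-X$. Fits with an explicit $uds$ state \cite{HEFT,CC} answer the question for one Hamiltonian at a time.
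\end{description}

Here we add the one piece of information that the proposal of Ref.~\cite{PT} contains, the mass of the quark state, and solve the resulting problem for all Hamiltonians of a given range. Our tool is the $P$ matrix of Jaffe and Low \cite{JL,BJ}. In that approach, and in the quark compound bag model \cite{Simonov}, the quark state is identified with a pole of $P$. We do not assume this; it will appear as a limiting case. Inequalities between energies and overlaps are also familiar in atomic physics \cite{Eckart}. What we believe to be new is the exact range of $Z$ in terms of scattering data, and in particular a rigorous bound from \textbf{below}.

We measure energy from the $\KN$ threshold. The channels $c=\KN,\pS$ have thresholds $T_c$ and momenta $k_c^2=2\mu_c(E-T_c)$, and we write $K=\mathrm{diag}(k,q)$. The radial wave functions are $\sqrt{2\mu_c}\,v_c(r)$. The assumptions are as follows.

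\begin{description}
\item[(a)] The two pairs move freely for $r>b$. Everything else, including quark states and closed channels, is described by a vector $\psi$ in a separable Hilbert space, the interior. As in $R$-matrix theory \cite{LT}, the energy is
\begin{equation}
\cE(\psi,\psi)+\sum_c\int_b^\infty\!\big(|v_c'|^2+2\mu_cT_c|v_c|^2\big)\,dr,
\qquad v(b)=\beta\psi .
\end{equation}
Here $\cE$ is any closed Hermitian form bounded below. The boundary map $\beta$ is onto ${\bf C}^2$, is continuous in the energy norm, and has a dense kernel, so the interior is infinite dimensional. Both $\cE$ and $\beta$ respect time reversal, $\psi\to\bar\psi$. Nonlocal forces and any number of bare states are allowed.

\item[(b)] Let $h$ be the Hamiltonian defined by $\cE$ on $\ker\beta$, that is, with a wall at $r=b$. Its spectrum is discrete, $E_1\le E_2\le\dots$, up to the next threshold $E_c$, which may be infinite. None of these levels is also an eigenstate without the wall. Such a level would be a baryon stable against strong decay.

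\item[(c)] The $uds$ state is a real unit vector $\chi$ in the interior, with mean energy at most $m_0<E_c$. It has no exterior part, so $\beta\chi=0$ and the condition reads $\langle\chi|h|\chi\rangle\le m_0$. In a model with a bare state, this mean energy is the bare mass.
\end{description}

A solution at energy $E$ with boundary values $v=\beta\psi$ and $v'$ obeys
\begin{equation}
\cE(\phi,\psi)-E\langle\phi|\psi\rangle=(\beta\phi)^\dagger v'
\quad\mbox{for all }\phi\mbox{ of finite energy}.
\label{weak}
\end{equation}
If $E$ is not in the spectrum of $h$, there is exactly one solution for each $v$. To obtain it, take any vector with boundary value $v$ and correct it within $\ker\beta$ by inverting $h-E$. This defines the symmetric matrix $P(E)$ through $v'=P(E)v$. If the scattering amplitude is $f=[M(E)-iK]^{-1}$, the exterior solutions are the columns of $\cos Kr+K^{-1}\sin Kr\,M$, and hence
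\begin{equation}
P=(\cos Kb\;M-K\sin Kb)\,(\cos Kb+K^{-1}\sin Kb\;M)^{-1}.
\end{equation}
Thus $P$ is an on-shell quantity. We shall see that its poles, called primitives, are the levels $E_n$.

At the resonance pole $E=E_R-i\Gamma/2$ we have $\im k>0$ and $\re q>0$. The exterior wave is proportional to $e^{iKr}g$, where the couplings $g_c$ are given by the residue of $f$, and $v'=iKv$. Put $\phi=\psi$ in Eq.~(\ref{weak}) and take the imaginary part. This gives the flux relation \cite{LT}
\begin{equation}
N\equiv\langle\psi|\psi\rangle=\frac{2}{\Gamma}\big(\re q\,|v_{\pS}|^2+\re k\,|v_{\KN}|^2\big).
\end{equation}
The exterior $\KN$ wave has the finite norm $X=\mu_{\KN}|v_{\KN}|^2/\im k=-(2/\Gamma)\re k\,|v_{\KN}|^2$. We normalize the part of the state that has not yet decayed, $N+X=1$. Then
\begin{equation}
X=\frac{|\re k|}{\re q}\left|\frac{g_{\KN}}{g_{\pS}}\right|^2e^{-2b\,\im(k-q)},
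\qquad
Z=|\langle\chi|\psi\rangle|^2 .
\label{XZ}
\end{equation}
These are the probabilities that the undecayed system is, respectively, a separated $\KN$ pair and the $uds$ state. For a stable state, normalized to unity, $Z$ is Weinberg's $Z$.

For real $t<E_c$, not a primitive, define
\begin{align}
F(t)&=\frac{(\re E-t)N+\re\big(v^\dagger P(E)v\big)-v^\dagger P(t)v}{|E-t|^2},\label{F}\\
G(t)&=\frac{(E-t)\tilde N+v^T[P(E)-P(t)]v}{(E-t)^2},
\qquad \tilde N=-v^T\frac{dP}{dE}\,v,\label{G}\\
\lambda_\pm(t)&=\tfrac12\big(F(t)\pm|G(t)|\big).
\end{align}
All of these are fixed by the $S$ matrix and $b$. Let $n(t)$ be the number of primitives below $t$, each counted by the rank of its residue.

\medskip
\noindent\textbf{Result.} \emph{Assume (a) and (b). If there is no primitive at or below $m_0$, no state satisfies (c). If $m_0>E_1$, every state satisfying (c) obeys}
\begin{align}
Z&\le(m_0-t)\,\lambda_+(t) &&\mbox{for } n(t)=0,\label{up}\\
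Z&\ge(m_0-t)\,\lambda_-(t) &&\mbox{for } n(t)=1,\ t>m_0,\label{lo1}\\
Z&\ge(m_0-t)\,\lambda_+(t) &&\mbox{for } n(t)=2,\ t>m_0.\label{lo2}
\end{align}
\emph{Let $Z_+$ be the infimum of the upper bounds. Let $Z_-$ be the supremum of the lower bounds and zero. Every value strictly between $Z_-$ and $Z_+$ occurs for a Hamiltonian satisfying (a)--(c) with exactly the same $S$ matrix.}
\medskip

The proof has five steps.

\begin{description}
\item[(1)] \emph{The interior resolvent is on shell.} Let $\psi_t$ solve Eq.~(\ref{weak}) at energy $t$ with the same $v$ as $\psi$. Then $\psi-\psi_t$ lies in $\ker\beta$. Subtracting the two equations for $\phi\in\ker\beta$ gives
\begin{equation}
\psi_t=\psi-(E-t)(h-t)^{-1}\psi .
\label{res}
\end{equation}
Next take $\phi=\psi_t$ in the equation for $\psi$, and $\phi=\psi$ in the equation for $\psi_t$. Conjugate the second and subtract. Then repeat with $\phi=\bar\psi_t$ and $\phi=\bar\psi$, without conjugating. We obtain
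\begin{equation}
v^\dagger[P(t)-P(E)]v=(E-t)\langle\psi_t|\psi\rangle,\qquad
v^T[P(t)-P(E)]v=(E-t)\langle\bar\psi_t|\psi\rangle .
\label{green}
\end{equation}
The second identity also holds for complex $t$, and its limit $t\to E$ shows that $\tilde N=\langle\bar\psi|\psi\rangle$. Inserting Eq.~(\ref{res}), and taking the real part of the first identity, we find
\begin{equation}
F(t)=\langle\psi|(h-t)^{-1}|\psi\rangle,\qquad
G(t)=\langle\bar\psi|(h-t)^{-1}|\psi\rangle .
\label{FG}
\end{equation}

Let $\phi_n$ be real normalized eigenvectors of $h$. Each solves Eq.~(\ref{weak}) with $v=0$ and some $v'=w_n$. The same subtraction gives
\begin{equation}
\langle\phi_n|\psi\rangle=\frac{w_n^Tv}{E-E_n}.
\label{cn}
\end{equation}
Equations (\ref{res})--(\ref{cn}) hold for any $v$. They show that the singular part of $P(t)$ is $\sum_n w_nw_n^T/(t-E_n)$. By (b), no eigenvector has $w=0$. Hence $n(t)$ is the number of levels of $h$ below $t$. Since $\langle\chi|h|\chi\rangle$ cannot lie below the spectrum of $h$, the first assertion follows.

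\item[(2)] \emph{The upper bound.} From now on we work with real vectors. For $y\in{\bf R}^2$ let $Wy=y_1\re\psi+y_2\im\psi$. Then $Z$ is the quadratic form $Q[\chi]=|W^T\chi|^2$, of rank at most two. The real symmetric matrix $L(t)=W^T(h-t)^{-1}W$ satisfies
\[
L_{11}+L_{22}=F,\qquad L_{11}-L_{22}+2iL_{12}=G,
\]
so its eigenvalues are $\lambda_\pm$. If $n(t)=0$, then $h-t$ is positive. For any unit $y$ the Schwarz inequality gives
\[
\langle\chi|Wy\rangle^2\le\langle\chi|h-t|\chi\rangle\;y^TLy\le(m_0-t)\lambda_+ .
\]
Maximizing over $y$ proves Eq.~(\ref{up}).

\item[(3)] \emph{The lower bounds.} We use a counting argument of Weinstein--Aronszajn type \cite{WS}. For $s>0$ consider
\[
J=\langle\chi|h-t|\chi\rangle+2y^TW^T\chi-s|y|^2 .
\]
Completing the square in $\chi$, or alternatively in $y$, gives
\begin{equation}
J=\langle\chi'|h-t|\chi'\rangle-y^T(s+L)y
=\langle\chi|h-t|\chi\rangle+Q[\chi]/s-s|y'|^2,
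\end{equation}
where $\chi'=\chi+(h-t)^{-1}Wy$ and $y'=y-W^T\chi/s$. Both substitutions are invertible, so the two expressions have the same number of negative directions. The form $h-t+Q/s$ therefore has
\begin{equation}
\nu=n(t)-\#\{\lambda_\pm\le-s\}
\label{count}
\end{equation}
negative directions. Let $\lambda$ stand for $\lambda_-$ if $n=1$ and for $\lambda_+$ if $n=2$. If $\lambda\ge0$, the claimed bound is trivial. Otherwise take $s=-\lambda$. Then $\nu=0$, and so $Q[\chi]\ge s\langle\chi|t-h|\chi\rangle\ge s(t-m_0)$. This proves Eqs.~(\ref{lo1}) and (\ref{lo2}).

\item[(4)] \emph{The bounds cannot be improved.} We use the homogeneous S-lemma \cite{Slemma}. It concerns two quadratic forms $A$ and $C$ on a real vector space, with $C$ negative somewhere. If $A\ge0$ wherever $C\le0$, then $A+sC\ge0$ for some $s\ge0$. Take $C=h-m_0$, which is negative on $\phi_1$. Call $\chi$ admissible if it satisfies (c).

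Let $z$ be the supremum of $Q$ over admissible $\chi$. The lemma gives $Q\le z+s(h-m_0)$.

If $s=0$, the larger eigenvalue of $W^TW$ is at most $z$. That eigenvalue is the limit of $(m_0-t)\lambda_+(t)$ as $t\to-\infty$, so $Z_+\le z$.

If $s>0$, put $t_0=m_0-z/s$. Then $Q\le s(h-t)$ for all $t\le t_0$, which requires $t_0\le E_1$. For $t<t_0$, apply this inequality to $(h-t)^{-1}Wy$, with $y$ the unit eigenvector belonging to $\lambda_+$. It gives $\lambda_+^2\le s\lambda_+$. Letting $t\to t_0$ we again find $Z_+\le z$. With step (2), $Z_+=z$.

Now let $z$ be the infimum of $Q$ over admissible $\chi$. If $z=0$, step (3) gives $Z_-=0$. If $z>0$, the lemma gives $Q-z+s(h-m_0)\ge0$, and $s>0$ because $Q$ has a kernel. Put $t_0=m_0+z/s$, so that $h-t+Q/s\ge0$ for all $t\le t_0$. As $Q$ has rank at most two, the spectrum of $h$ below $t_0$ consists of at most two levels. In particular $t_0\le E_c$. For $m_0<t<t_0$ we thus have $n(t)=1$ or $2$, and $\nu=0$. Equation (\ref{count}) then says $\lambda\le-s$, so the lower bound at $t$ is at least $s(t-m_0)$. Letting $t\to t_0$ gives $Z_-=z$.

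\item[(5)] \emph{Every intermediate value occurs.} Up to a sign, an admissible vector is $\chi=\cos\theta\,\phi_1+\sin\theta\,\chi_\perp$ with $0\le\theta\le\pi/2$ and $\chi_\perp$ orthogonal to $\phi_1$. Its energy does not increase as $\theta\to0$. The values of $Q$ therefore form an interval.

Given an admissible $\chi$, choose a real unitary map from the interior onto the space made of one $uds$ vector and the meson-baryon pairs at $r<b$, such that $\chi$ goes to the $uds$ vector. Carry $\cE$ and $\beta$ along with this map. Equation (\ref{weak}) is unchanged, and hence so are $P$ and the $S$ matrix, as for any short-range unitary transformation \cite{Ekstein}. The new Hamiltonian has a bare $uds$ state of mass at most $m_0$ and weight $Q[\chi]$. This completes the proof.
\end{description}

The proof applies to any number of $S$-wave channels. It also applies at real $E<E_c$, other than a primitive, where Eq.~(\ref{green}) gives $N=-v^\dagger(dP/dE)v$. It therefore covers bound states. For scattering states normalized in energy it bounds the spectral density of the quark state \cite{Baru}, point by point. The modulus of the usual complex $Z$ of a resonance is our $Z$ divided by $|\tilde N+i\sum_c\mu_cv_c^2/k_c|$, so it too is bounded on both sides.

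If $m_0=E_1<E_2$, then $\chi=\pm\phi_1$ and $Z$ equals
\begin{equation}
Z_1=\frac{|w_1^Tv|^2}{|E-E_1|^2}.
\end{equation}
This is the identification made in Refs.~\cite{JL,Simonov}.

The optimal $t$ may lie where the amplitude is poorly known, so a weaker form of the bounds is useful. Suppose we know only that $h$ has a single level below some $E_*>m_0$. Eckart's argument \cite{Eckart} gives $m_0\ge E_1\cos^2\theta+E_*\sin^2\theta$, that is,
\begin{equation}
\sin^2\theta\le\sin^2\eta\equiv\frac{m_0-E_1}{E_*-E_1}.
\end{equation}
Choose the phase of $\psi$ so that $\langle\phi_1|\psi\rangle>0$. Then $\im\psi$ is orthogonal to $\phi_1$. The part of $\re\psi$ orthogonal to $\phi_1$ has squared norm $D^2=(N+\re\tilde N)/2-Z_1$. Applying the Schwarz inequality to $\re\psi$ and $\im\psi$ separately, we get
\begin{equation}
\Big[\max\big(0,\sqrt{Z_1}\cos\eta-D\sin\eta\big)\Big]^2\le Z\le Z_1+D^2+(N-Z_1-D^2)\sin^2\eta .
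\label{short}
\end{equation}
This needs only the resonance pole, the first primitive, and their residues.

A solvable case shows how the result differs from Weinberg's. Take one channel with $f=-1/(\kappa+ik)$ and binding energy $B=\kappa^2/2\mu$. This is the standard example of a pure molecule, with $Z=0$. The primitives satisfy $k\cot kb=\kappa$. Put $\tan\vartheta=\sqrt{m_0/B}$. A quark state is then impossible for $b<b_c$, where $\kappa b_c=\vartheta\cot\vartheta$. At $b=b_c$ its weight is the squared overlap of $\sqrt{2\kappa}\,e^{-\kappa r}$ with the normalized function $\sin k(b-r)$:
\begin{equation}
Z=\frac{\sin^22\vartheta\;e^{-2\vartheta\cot\vartheta}}{\vartheta\cot\vartheta-\cos^2\vartheta}.
\end{equation}
For $\mu=324$ MeV, $B=30$ MeV and $m_0=85$ MeV, this gives $b_c=0.87$ fm and $Z=0.64$. The entire effect lies in the range correction that Weinberg's relation omits.

For $\La$ itself we use the zero-range form of Dalitz and Tuan \cite{DT}, with threshold at 1434.5 MeV. In units of fm$^{-1}$,
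\begin{equation}
M=\begin{pmatrix}-0.1&0.9\\0.9&1.2\end{pmatrix},\qquad
k^2=\frac{E}{60\ \mathrm{MeV}},\qquad q^2=0.84+0.59\,k^2 .
\label{amp}
\end{equation}
The last relation matches the value and slope of the relativistic $q^2$ at the $\KN$ threshold. We chose the three entries of $M$ to imitate the chiral analysis of Ref.~\cite{IHW}. They give a scattering length $-f_{\KN}(0)=1.37-0.85i$ fm and a pole at $E=-10-25i$ MeV. The values of Ref.~\cite{IHW}, as quoted in Ref.~\cite{KH}, are $1.39-0.85i$ fm and $-10-26i$ MeV, and for these Ref.~\cite{KH} finds a $\KN$ weight of 1.0. Since $M$ is constant, the usual residue formula \cite{SHJ} assigns Eq.~(\ref{amp}) no bare component at all.

At the pole,
\[
k=-0.375+0.556i,\qquad q=0.872-0.141i,\qquad
\rho\equiv g_{\pS}/g_{\KN}=-0.506-0.417i,
\]
so that $X=\exp(-1.394\,b/\mathrm{fm})$. The primitives are the roots of
\begin{equation}
\det(M+K\cot Kb)=(k\cot kb-0.1)(q\cot qb+1.2)-0.81=0 .
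\end{equation}
The eigenvalues of $M+K\cot Kb$ fall with both $E$ and $b$ as long as $kb,qb<\pi$. At a total energy of 1600 MeV and $b=1.4$ fm, one of them is still positive. Hence there is no second primitive below 1600 MeV for $b\le1.4$ fm. We take this energy as $E_*$, which keeps us below $\Lambda(1670)$ and the $\eta\Lambda$ threshold.

By step (1), $Z_1$, $N$ and $\tilde N$ may be evaluated in any model with this $S$ matrix. For the contact interaction $v'(0)=Mv(0)$, the functions on $0<r<b$ are
\begin{equation}
\psi\propto\big(e^{ikr},\ \rho\,e^{iqr}\big),\qquad
\phi_1\propto\left(\frac{\sin k(b-r)}{\sin kb},\ \frac{0.1-k\cot kb}{0.9}\,\frac{\sin q(b-r)}{\sin qb}\right).
\end{equation}
The momenta are taken at the pole and at $E_1$ respectively, and the two channels carry weights 1 and 0.59 in the scalar product. The integrals are elementary, and we have evaluated them by hand.

Following Ref.~\cite{PT}, we place the quark state at 1520 MeV. The first primitive lies above that mass for $b<b_c=0.936$ fm, so no such state exists for these ranges. For larger $b$, Eq.~(\ref{short}) gives the following values. Masses are total energies, and the bounds are rounded outward.
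\begin{center}
\begin{tabular}{ccccccc}
\hline\hline
$b$ (fm) & \ first primitive (MeV)\ & $X$ & $Z_1$ & $D^2$ & $\sin^2\eta$ & $Z$\\
\hline
0.936 & 1520 & \ 0.271\ & \ 0.487\ & -- & 0 & 0.49\\
1.0 & 1502 & 0.248 & 0.495 & \ 0.044\ & 0.184 & \ 0.29--0.58\ \\
1.2 & 1463 & 0.188 & 0.505 & 0.037 & 0.414 & 0.17--0.66\\
1.4 & 1441 & 0.142 & 0.497 & 0.036 & 0.498 & 0.13--0.70\\
\hline\hline
\end{tabular}
\end{center}
At $b=1.2$ fm the lower bound becomes 0.30 for a quark mass of 1490 MeV, and 0.07 for 1550 MeV.

These numbers are less general than the Result. They belong to the amplitude (\ref{amp}), which is matched near threshold and extrapolated above it, and we have not propagated experimental errors. The $\pi\pi\Lambda$ channel, isospin breaking, and forces beyond $b$ are neglected. Identifying $m_0$ with a quark-model mass is also a physical hypothesis, since fitted quark models may already absorb part of the meson self-energy \cite{Isgur}.

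To sum up, the $S$ matrix, the range of the forces and the quark-model mass confine $Z$ to an interval that we have determined exactly, and no further inference about $Z$ can be drawn from these inputs. For the amplitude (\ref{amp}) and ranges up to 1.4 fm, there are two possibilities. Either there is no $uds$ state as light as 1520 MeV, or it is a substantial part of $\La$, alongside a substantial $\KN$ part. The second is the situation proposed by Pakvasa and Tuan, and step (5) shows that it is compatible with an $S$ matrix identical to that of a pure molecule.

In particular, taking the range to be $1/m_\rho$ does not test their proposal, because it excludes the quark state from the start. A small $Z$ requires a heavier quark state or a longer range. Hamiltonian effective field theory, which finds little bare content in $\La$, associates its bare state with the $\Lambda(1670)$ region \cite{HEFT}. The recent fit of Ref.~\cite{CC} has a bare mass of 1505 MeV, but its Gaussian vertex, of width 245 MeV, extends well beyond 1.4 fm.

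The same bounds apply to other hadrons for which a dual description has been suggested. We have not evaluated them for these cases.
\begin{enumerate}
\item[(I)] For $N(1535)$, $\Lambda(1670)$ and $\Sigma(1750)$, the $\eta$-baryon channels are to be kept explicitly, to the extent that three-body decays can be neglected. Where the quark model predicts several nearby states, the bounds hold for each of them.

\item[(II)] For $a_0(980)$ and $f_0(980)$, the channels are $K\bar K$ together with $\pi\eta$ or $\pi\pi$, and $\chi$ is the $q\bar q$ or four-quark candidate.

\item[(III)] For $D_{s0}^*(2317)$, which is stable in the isospin limit, the Result bounds Weinberg's $Z$ itself in terms of the $DK$ amplitude and the $c\bar s$ mass.
\end{enumerate}

For $\La$, the next step is to extract the first primitive and its residue directly from partial-wave analyses between threshold and 1600 MeV, or from lattice amplitudes \cite{BaSc}. For $b$ near 1 fm the primitive lies in the physical region. Equation (\ref{short}) would then give limits on the three-quark content with experimental errors.

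\end{document}
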